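\documentclass[oneside, 12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cohomology of complex commuting varieties]{Cohomology and torsion primes of complex commuting varieties}
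\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex reductive Lie algebra and $C_2(\g)$ its variety of commuting pairs. We prove that, once the order of the Weyl group is inverted, the compactly supported cohomology of $C_2(\g)$ is the direct sum of the homologies of the nilpotent orbits of $\g$, with explicit shifts. In types $A$, $B$ and $C$ we show that a prime $p\geq 5$ is a torsion prime of $C_2(\g)$ exactly when it divides the order of the Weyl group. Type $D$ is very different: there is a $c>0$ such that, for large $n$, every prime between $5$ and $\exp(n^c)$ is a torsion prime of $C_2(\mathfrak{so}_{2n})$. The proofs use parabolic induction in Borel--Moore homology and growth in $SL_2(\F_p)$.
\end{abstract}

\maketitle

\section{Introduction}

For a complex reductive Lie algebra $\g$ with Weyl group $W$, the commuting variety is
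\[
C_2(\g)=\{(X,Y)\in \g^2\mid [X,Y]=0\}\,.
\]
It is a cone, so the invariant of interest is its compactly supported cohomology. We call $p$ a \emph{torsion prime} of $C_2(\g)$ if $H^*_c(C_2(\g),\Z)$ has nontrivial $p$-torsion. For commuting tuples in a compact Lie algebra, Gritschacher and Hone \cite[Theorem 1.3]{GH} proved that the torsion primes are the prime divisors of $|W|$. They showed that their method does not extend to complex Lie algebras and left that case open. In this paper we take up the question for pairs, starting with a calculation of the cohomology itself.

For a nilpotent orbit $\cO\subset\g$, let $\ell(\cO)$ be the largest dimension of a toral subalgebra of $\g$ centralising an element of $\cO$.

\begin{theorem}\label{thm:main}
Let $\g$ be a complex reductive Lie algebra and $R=\Z[1/|W|]$. For every $j$ there is an isomorphism
\[
H^j_c(C_2(\g),R)\cong \bigoplus_{\cO} H_{2\dim\g+2\ell(\cO)-j}(\cO,R)\,,
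\]
where $\cO$ runs over the nilpotent orbits of $\g$ and the right hand side is singular homology.
\end{theorem}

Each nilpotent orbit has the homotopy type of a compact homogeneous space, so the theorem determines all Betti numbers. For commuting matrices it gives the following formula.

\begin{corollary}\label{cor:gl}
For a partition $\lambda$ of $n$, let $\ell$ be its number of parts and $m_i$ the multiplicity of $i$. Then
\[
\sum_j \dim H^j_c(C_2(\mathfrak{gl}_n),\Q)\,t^{-j}
=\sum_{\lambda\vdash n} t^{-2n^2-2\ell}\,
\frac{\prod_{j=1}^{\ell}(1-t^{2j})}{\prod_i\prod_{j=1}^{m_i}(1-t^{2j})}\prod_{j=\ell+1}^n(1+t^{2j-1})\,.
\]
In particular, the total rank is $3^{n-1}$.
\end{corollary}

Some of the summands in Theorem \ref{thm:main} persist at primes dividing $|W|$. They give a counterpart of the compact result in three of the four classical families.

\begin{theorem}\label{thm:classical}
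Let $\g$ be $\mathfrak{gl}_n$, $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n+1}$ or $\mathfrak{so}_{2n}$. Every prime $p\geq 5$ dividing $|W|$ is a torsion prime of $C_2(\g)$. In the first three cases, every torsion prime of $C_2(\g)$ divides $|W|$.
\end{theorem}

In the fourth family the torsion primes are not bounded by any polynomial in the rank.

\begin{theorem}\label{thm:explosion}
There is a constant $c>0$ such that, for all sufficiently large $n$, every prime $p$ with $5\leq p\leq \exp(n^c)$ is a torsion prime of $C_2(\mathfrak{so}_{2n})$.
\end{theorem}

As a concrete instance, $59$ is a torsion prime of $C_2(\mathfrak{so}_{64})$, although the largest prime dividing $|W|$ is $31$; see Remark \ref{rem:59}.

The points of commuting varieties over finite fields were counted by Feit--Fine \cite{FF} and Fulman--Guralnick \cite{FG}. From such a count, \cite[Proposition 6.4]{GH} bounds the total rank for $\mathfrak{sp}_4$ below by $9$; Theorem \ref{thm:main} shows that it equals $9$. The rational \emph{equivariant} Borel--Moore homology is understood through cohomological integrality, by work of Davison \cite{Davison} for $\mathfrak{gl}_n$ and of Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} in great generality. We take from that theory the shape of our decomposition and the use of parabolic induction, which goes back to \cite{SV}. The role of distinguished nilpotent orbits is familiar from Premet's work \cite{Premet}. The new point is a decomposition in the equivariant derived category, so that equivariance can be forgotten, obtained without Hodge theory, so that it sees torsion.

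Our argument has four steps:
\begin{enumerate}
\item The fibres of $C_2(\g)$ over the adjoint quotient are finite unions of vector bundles over adjoint orbits. This bounds their equivariant Borel--Moore homology from above.
\item Each nilpotent orbit produces a family of classes by parabolic induction. Torus localisation shows that these classes are independent in every fibre, and their number meets the bound.
\item If $p$ divides $|W|$, a transverse slice still splits off the contribution of certain orbits, and we find $p$-torsion in these.
\item In type $D$, the torsion of a suitable orbit is governed by an entry of a long product of $2\times 2$ matrices. Helfgott's theorem \cite{Helfgott} lets us make this entry divisible by a given prime.
\end{enumerate}

Theorem \ref{thm:explosion} contrasts with Juteau's calculation \cite{Juteau} for the minimal nilpotent orbit, where only small primes occur. It is closer to Williamson's torsion explosion for Schubert varieties \cite{Williamson}, from which we borrow the idea of finding products of $2\times2$ matrices among intersection numbers.

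\section{The commuting variety}

In this section we fix notation and collect what we need about adjoint orbits. Throughout, $G$ is a connected reductive group with Lie algebra $\g$, and $K\subset G$ is a maximal compact subgroup. We put $d=\dim\g$ and $C=C_2(\g)$.

All our spaces are locally compact and semialgebraic. We write $\omega_Y$ for the dualising complex of $Y$, so that $H_j^{\BM}(Y)=H^{-j}(Y,\omega_Y)$. The complex $\RG(Y,\omega_Y)$ is dual to $\RG_c(Y)$, so the torsion primes can be read off from Borel--Moore homology. If a compact Lie group $J$ acts on $Y$, we write $D_J(Y)$ for the bounded constructible equivariant derived category \cite{BL}, and $H^J_j(Y)=H_J^{-j}(Y,\omega_Y)$.

\begin{lemma}\label{lem:detect}
A morphism in $D_K(\pt)$ which induces an isomorphism on equivariant cohomology is an isomorphism.
\end{lemma}
\begin{proof}
Since $K$ is connected, the lowest nonzero cohomology group of the cone would also be its lowest nonzero equivariant cohomology group.
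\end{proof}

For an adjoint orbit $\cO$, let $C_\cO$ be the set of commuting pairs with first entry in $\cO$. It is a vector bundle over $\cO$ and a complex manifold of dimension $d$. Poincar\'e duality gives
\begin{equation}\label{eq:PD}
H^{\BM}_{2d-i}(C_\cO)\cong H^i(\cO)\,,\qquad H^K_{2d-i}(C_\cO)\cong H^i_K(\cO)\,.
\end{equation}

For the following facts on nilpotent orbits we refer to \cite{CM}. In each nilpotent orbit $\cO$ choose an element $e$, lying in an $\mathfrak{sl}_2$-triple whose span is stable under the conjugation of $\g$ defined by $K$. Let $K_e$ be the centraliser of the triple in $K$. It is a maximal compact subgroup of $Z_G(e)$, so $K/K_e\to\cO$ is a homotopy equivalence.

Let $S$ be a maximal torus of $K_e$, of dimension $\ell=\ell(\cO)$, and let $\fs$ be its complexified Lie algebra. Put $L=Z_G(S)$ and $K_L=K\cap L$. Then $\fl=\fs\oplus\fl'$ with $\fl'$ semisimple, and $e$ is distinguished in $\fl'$. We choose the representatives $e$ so that two of the tori $S$ are equal whenever they are conjugate. Finally, put
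\[
W_L=N_K(S)/K_L\,,\qquad \Gamma=N_{K_e}(S)/S\,,\qquad \pi_e=(K_e\cap K_L)/S\,.
\]
By the conjugacy of $\mathfrak{sl}_2$-triples, there is an exact sequence of finite groups
\[
1\to \pi_e\to\Gamma\to W_e\to 1\,,
\]
where $W_e\subset W_L$ is the stabiliser of the orbit $L\cdot e$.

\begin{lemma}\label{lem:primes}
Let $G$ be adjoint and $p\nmid |W|$. Then $p\nmid|\Gamma|$, and no weight of $S$ on $\g/\fl$ is divisible by $p$.
\end{lemma}
\begin{proof}
The group $W_e$ is a subquotient of $W$. As $L$ has connected centre, $\pi_e$ is the component group of the centraliser of $e$ in the adjoint group of $\fl'$. For a simple adjoint group, such a component group is a $2$-group in the classical types. In the exceptional types it is a symmetric group on at most $5$ letters, with $5$ only in type $E_8$ \cite[\S6.1, \S8.4]{CM}. This proves the first claim.

Taking $L$ standard, the simple roots outside $L$ form a basis of the character lattice of $S$. The coefficients of a root in the simple roots have absolute value at most $2$ in the classical types, at most $6$ in $E_8$, and at most $4$ otherwise. The nonzero ones are therefore prime to $p$.
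\end{proof}

\begin{lemma}\label{lem:orbits}
Let $G$ be adjoint, and take coefficients in which $|W|$ is invertible.
\begin{enumerate}
\item We have $\RG(\cO)\cong \RG(K/S)^\Gamma$.
\item Every adjoint orbit contains an element $t+e$ with $t\in\fs$, for a unique representative $e$, and $t$ is unique up to $\Gamma$. The equivariant cohomology of this orbit is $H^*(BS)^{\Gamma_t}$, where $\Gamma_t$ is the stabiliser of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $K/S\to K/N_{K_e}(S)$ is a $\Gamma$-covering. The fibre $K_e/N_{K_e}(S)$ of the map to $K/K_e$ is acyclic, as $|\Gamma|$ is invertible. This proves (1).

For (2), conjugate the nilpotent part of a given element to $e$. The semisimple part then lies in the Lie algebra of a torus of $Z_G(e)$, so it can be conjugated into $\fs$, uniquely up to $\Gamma$. A maximal compact subgroup of $Z_G(t+e)$ has maximal torus $S$ and Weyl group $\Gamma_t$, and the argument for (1) computes the cohomology of its classifying space.
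\end{proof}

We now construct the classes from which all others will be induced. Let $d'=\dim\fl'=\dim K_L/S$. Let $\Lambda_e\subset C_2(\fl')$ consist of the pairs with first entry in the closure of $L\cdot e$. It is a finite union of strata of complex dimension $d'$, one for each $L$-orbit in this closure. The closures of the strata form a basis of $H^{\BM}_{2d'}(\Lambda_e,\Z)$.

\begin{lemma}\label{lem:cuspidal}
There is a class $\xi\in H^{\BM}_{d'}(\Lambda_e,\Z)$ with the following property. The image $z\in H^{\BM}_{2d'}(\Lambda_e,\Z)$ of $[K_L/S]\times\xi$ under the action map has coefficient $\pm|\pi_e|$ on the stratum of $L\cdot e$. If $L\cdot e$ is the only distinguished orbit in $\fl'$, then $z$ is $W_L$-invariant.
\end{lemma}
\begin{proof}
Each nilpotent orbit in $\fl'$ is homotopy equivalent to a homogeneous space of $K_L/S$. By \eqref{eq:PD}, no stratum has Borel--Moore homology below degree $d'$, and only the distinguished ones have any in degree $d'$. The long exact sequence therefore shows that restriction to the open stratum,
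\[
H^{\BM}_{d'}(\Lambda_e,\Z)\to H^{d'}(L\cdot e,\Z)=H^{d'}((K_L/S)/\pi_e,\Z)\cong\Z\,,
\]
is surjective. Let $\xi$ lift a generator. Under Poincar\'e duality, sweeping by $K_L/S$ corresponds, up to sign, to evaluation on the orbit map $K_L/S\to L\cdot e$. This map has degree $\pm|\pi_e|$ onto $(K_L/S)/\pi_e$, which gives the first claim.

If there is only one distinguished orbit, the displayed map is bijective. Then $wz=\pm z$ for $w\in W_L$, and the coefficient on the open stratum shows that the sign is positive.
\end{proof}

\section{Homology via parabolic induction}

In this section we attach to each representative $e$ a map into the Borel--Moore homology of $C$, and compute it after localisation.

Let $M\supset L$ be a Levi subgroup whose Lie algebra is a direct sum of ideals $\mathfrak m=\fj\oplus\fl'$. Let $J\subset K_e$ be the compact connected subgroup with complexified Lie algebra $\fj$. It has maximal torus $S$, and its Weyl group $W_J$ is a subgroup of $W_L$. The main case is $M=L$ and $J=S$; a larger $M$ is needed only in Proposition \ref{prop:summand}. Choose a parabolic subalgebra $\mathfrak m\oplus\fu$ with nilradical $\fu$.

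Let $V$ be one of the following varieties:
\begin{itemize}
\item $V=C_2(\fj)$, which is irreducible of dimension $\dim\fj+\ell$ by \cite{Richardson};
\item if $J=S$, the subspace $V_t=\{t\}\times\fs$ of $C_2(\fs)=\fs^2$, for $t\in\fs$.
\end{itemize}
Regard $V\times\Lambda_e\times\fu^2$ as a set of pairs in $\mathfrak m\oplus\fu$. On this set the commutator is a $J$-equivariant map to $\fu$, whose zero locus $Z_V$ is closed in $C$. Since $J$ acts trivially on $\Lambda_e$, the class $[V]\times\xi\times[\fu^2]$ is $J$-equivariant. Capping it with the pullback of the Thom class of $\fu$ gives a class $\zeta_V\in H^J_*(Z_V)$. After orienting $K/J$, this corresponds to a class
\[
\tilde\zeta_V\in H^K_N(K\times_J Z_V)\,,\qquad N=2d+2\dim V-2\dim\fj\,.
\]
Thus $N=2d+2\ell$ in the first case and $N=2d$ in the second.

The action map $K\times_JZ_V\to C$ is proper. Pulling back from $K/J$, capping with $\tilde\zeta_V$ and pushing forward defines a morphism in $D_K(\pt)$,
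\[
\sigma_V\co \RG(K/J)[N]\to \RG(C,\omega_C)\,.
\]
On equivariant cohomology it gives a map $H^i(BJ)\to H^K_{N-i}(C)$. The same construction works with $C$ replaced by any closed $K$-stable subset $Y$ containing $Z_V$.

For the rest of the section the coefficients are a field $\F$. We assume either that $\F=\Q$, or that $\F=\F_p$ with $G$ adjoint, $p\nmid|W|$ and $J=S$. Let $\mathcal F$ be the fraction field of $H^*(BS,\F)$. The Euler class
\[
\varepsilon=\eu(\g/\fl)\in H^*(BS,\F)
\]
is $W_L$-invariant, and it is nonzero by Lemma \ref{lem:primes}.

We use the localisation theorem \cite[Chapter 3]{AP} in the following form. For any $S$-space, pushforward from the fixed locus is an isomorphism on $\mathcal F\otimes H^S_*$, where for $\F=\F_p$ one takes the fixed locus of the $p$-torsion subgroup $S[p]$. By Lemma \ref{lem:primes}, the fixed locus in $\g$ is $\fl$ in both cases. So restricting from $K$ to $S$ gives a map
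\[
\loc\co H^K_*(Y)\to \mathcal F\otimes H^{\BM}_*(Y\cap\fl^2)\,.
\]

\begin{proposition}\label{prop:loc}
\begin{enumerate}
\item For $f\in H^*(BJ)\subset H^*(BS)$, we have
\[
\loc\sigma_V(f)=\pm\,\varepsilon^{-1}\sum_{w\in W_L/W_J} w(f)\otimes w\big([V\cap\fs^2]\times z\big)
\]
modulo terms of lower degree in the second tensor factor. The sign does not depend on $f$ or $V$.
\item Let $e_1$ be another representative, with torus $S_1$. If $S$ is not conjugate into $S_1$, then $\loc$ kills the images of the maps $\sigma_V$ formed from $e_1$ with $J=S_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $S[p]$ lies in a conjugate of $S_1$, then by Lemma \ref{lem:primes} the corresponding conjugate of $Z_G(S_1)$ lies in $L$, and so $S$ lies in that conjugate of $S_1$. Thus $S[p]$ and $S$ have the same fixed points on $K/S_1$, and likewise on $K/S$. In case (2) there are none, which proves (2).

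The fixed locus of $S$ in $K/J$ is $N_K(S)J/J$. Its components are the translates $wK_L/S$ for $w\in W_L/W_J$. Our class is $K$-equivariant, so the contribution of $wK_L/S$ is obtained by applying $w$ to that of $K_L/S$. The latter component has normal space $\fu$. Its contribution is therefore obtained by sweeping the class $\pm f\,\zeta_V/\eu(\fu)\in\mathcal F\otimes H^S_*(Z_V)$ by $K_L/S$. Here we have discarded terms involving a class of positive degree in $H^*(K_L/S)$, as these have lower degree in the second factor.

It remains to localise $\zeta_V$. We have
\[
[\fu^2]=\frac{[0]}{\eu(\fu)^2}\,,\qquad [V]=\frac{[V\cap\fs^2]}{\eu(\fj/\fs)}\,.
\]
The second formula is trivial if $J=S$. In general it is checked at a point $(t,0)$ with $t$ regular in $\fj$, where $V$ is smooth and $\fs^2$ has normal space $\fj/\fs$. The commutator vanishes on the fixed locus, so the Thom class contributes a factor $\eu(\fu)$. Hence
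\[
\zeta_V=\frac{[V\cap\fs^2]\times\xi}{\eu(\fu)\eu(\fj/\fs)}\,.
\]
Sweeping turns $\xi$ into $z$, and $\eu(\fu)^2\eu(\fj/\fs)=\pm\varepsilon$. This proves (1).
\end{proof}

\section{Reduction to nilpotent orbits}

In this section we prove Theorem \ref{thm:main}. If $\mathfrak z$ is the centre of $\g$, then $C=\mathfrak z^2\times C_2([\g,\g])$, and both sides of the theorem are shifted by $4\dim\mathfrak z$. So we may assume that $G$ is adjoint. We take $R=\Z[1/|W|]$ and $J=S$.

Let $\chi\co\g\to\fc$ be the adjoint quotient. We also write $\chi\co C\to\fc$ for the map $(X,Y)\mapsto\chi(X)$, and $C_c$ for its fibre over $c$. Our aim is to decompose $\chi_*\omega_C\in D_K(\fc)$, where all pushforwards are derived.

Fix $e$, and take $V=\fs^2$. Recording the $\fs$-component of the first entry gives a map
\[
q\co K\times_S Z_V\to K/S\times\fs\,.
\]
It is a map over $\fc$, where $\pi\co K/S\times\fs\to\fc$ sends $(gS,t)$ to $\chi(t)$. By adjunction, $\tilde\zeta_V$ is a morphism $R[2d+2\ell]\to q_*\omega$ on $K/S\times\fs$. Applying $\pi_*$ and then pushing forward to $C$ gives
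\[
\pi_*R\,[2d+2\ell]\to\chi_*\omega_C\,,
\]
which is $\sigma_V$ on global sections.

The group $\Gamma$ acts on $K/S\times\fs$ by $n\cdot(gS,t)=(gn^{-1}S,\operatorname{Ad}(n)t)$. This action commutes with $K$ and preserves $\pi$. Let $\mathcal E_e$ be the direct summand of $\Gamma$-invariants in $\pi_*R\,[2d+2\ell]$. Restricting to these summands we obtain
\[
\alpha\co\bigoplus_e\mathcal E_e\to\chi_*\omega_C\,.
\]

\begin{theorem}\label{thm:sheaf}
The morphism $\alpha$ is an isomorphism in $D_K(\fc)$.
\end{theorem}
\begin{proof}
A constructible complex vanishes if all its costalks do, and the costalks have finitely generated cohomology. By Lemma \ref{lem:detect}, it is therefore enough to show the following. For each $c\in\fc$ and each $p\nmid|W|$, the costalk of $\alpha$ at $c$ induces an isomorphism on equivariant cohomology with $\F_p$-coefficients.

The costalk of $\chi_*\omega_C$ is $\RG(C_c,\omega)$. The costalk of $\pi_*R\,[2d+2\ell]$ is a sum of copies of $\RG(K/S)[2d]$, indexed by the $t\in\fs$ with $\chi(t)=c$. Capping $[\fs^2]$ with the Thom class of $t\in\fs$ gives $[V_t]$, so on the copy indexed by $t$ our morphism is $\sigma_{V_t}$. Hence the map to be considered is
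\begin{equation}\label{eq:costalk}
\bigoplus_e\Big(\bigoplus_{t\in\fs,\ \chi(t)=c}H^i(BS)\Big)^\Gamma\to H^K_{2d-i}(C_c)\,,\qquad (f_{e,t})\mapsto\sum_{e,t}\sigma_{V_t}(f_{e,t})\,.
\end{equation}

By Lemma \ref{lem:orbits}(2), the source has dimension $\sum\dim H^i_K(\cO)$, where the sum is over the finitely many adjoint orbits $\cO\subset\chi^{-1}(c)$. The fibre $C_c$ is stratified by the corresponding $C_\cO$. By \eqref{eq:PD}, the target has at most this dimension. So it suffices to show that \eqref{eq:costalk} is injective.

Let $(f_{e,t})$ be a nonzero element of the source. Among the pairs $(e,t)$ with $f_{e,t}\neq0$, choose one with $\dim S$ maximal and, subject to this, with $\dim L\cdot e$ maximal. Apply the map $\loc$ belonging to this $S$. By Proposition \ref{prop:loc}(2) and the maximality of $\dim S$, only representatives $e_1$ with $S_1=S$ contribute.

The top Borel--Moore homology of $C_c\cap\fl^2$ has a basis indexed by the $L$-orbits in $\fl\cap\chi^{-1}(c)$. We compute the coefficient of the orbit $t+L\cdot e$ by Proposition \ref{prop:loc}(1). The class $w([V_{t_1}]\times z_{e_1})$ involves this orbit only if $wt_1=t$ and $L\cdot e$ lies in the closure of $w(L\cdot e_1)$. When $f_{e_1,t_1}\neq0$, the maximality of $\dim L\cdot e$ then forces $L\cdot e=w(L\cdot e_1)$. That is, $e_1=e$ and $w\in W_e$. By Lemma \ref{lem:cuspidal} and $\Gamma$-invariance, the coefficient is
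\[
\pm\,\varepsilon^{-1}|\pi_e|\sum_{w\in W_e}w(f_{e,w^{-1}t})=\pm\,\varepsilon^{-1}|\Gamma|\,f_{e,t}\,.
\]
This is nonzero by Lemma \ref{lem:primes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take global sections in Theorem \ref{thm:sheaf} and forget the equivariance. By Lemma \ref{lem:orbits}(1),
\[
\RG(C,\omega_C)\cong\bigoplus_\cO\RG(\cO,R)[2d+2\ell(\cO)]\,.
\]
The theorem follows by dualising.
\end{proof}

\begin{remark}\label{rem:sl2}
The variety $C_2(\mathfrak{sl}_2)$ is the union of $\{0\}\times\mathfrak{sl}_2$ and a line bundle over $\mathfrak{sl}_2\setminus\{0\}$, as in \cite[Proposition 6.4]{GH}. Its integral compactly supported cohomology is therefore $\Z$ in degrees $3$, $6$ and $8$, and zero otherwise. The regular nilpotent orbit is homotopy equivalent to $\mathbb RP^3$. So Theorem \ref{thm:main} fails over $\Z$, and the first assertion of Theorem \ref{thm:classical} fails for $p=2$.
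\end{remark}

\section{The classical cases}

In this section we prove Corollary \ref{cor:gl} and Theorem \ref{thm:classical}. We take $G$ to be $GL_n$, $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$, and $p$ to be odd. Then $p$ divides $|W|$ if and only if $p\leq n$.

Let $\cO$ have Jordan type $\lambda$, with multiplicities $m_i$. For $GL_n$ we have $K_e=\prod U(m_i)$, and we let $a_1\geq\dots\geq a_\ell$ be the parts of $\lambda$. In the other cases $K_e$ is the intersection of $K$ with a product of orthogonal and symplectic groups acting on the multiplicity spaces \cite[\S6.1]{CM}. There we let $a_1\geq\dots\geq a_\ell$ be the list in which $i$ appears $\lfloor m_i/2\rfloor$ times. In all cases $\sum a_j\leq n$.

Let $x_1,\dots,x_\ell$ be the standard generators of $H^*(BS)$. Put $y_j=x_j$ for $GL_n$ and $y_j=x_j^2$ otherwise. Let $\cR\subset\Z_{(p)}[y_1,\dots,y_\ell]$ be the ring of invariants of the permutations preserving $(a_j)$, graded by $\deg y_j=1$. The Chern or Pontryagin classes restrict to the elements $q_i\in\cR$ defined by
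\[
\sum_i q_iu^i=\prod_j(1+y_ju)^{a_j}\,.
\]
Outside type $D$ we have $H^*(BK_e,\Z_{(p)})=\cR$, and the generators of $H^*(BK,\Z_{(p)})$ restrict to $q_1,\dots,q_n$.

For $SO_{2n}$ we only consider orbits for which all $m_i$ are even and $m_1>0$. Then
\[
H^*(BK_e,\Z_{(p)})=\cR\oplus\cR\eta\,,\qquad\eta=\prod_{a_j\text{ odd}}x_j\,.
\]
The generators now restrict to $q_1,\dots,q_{n-1}$ and the Euler class $\pm\prod x_j^{a_j}$. The quotient by these classes is
\begin{equation}\label{eq:typeD}
\cR\big/\big(q_1,\dots,q_{n-1},\textstyle\prod y_j^{\lceil a_j/2\rceil}\big)\ \oplus\ \eta\cdot\cR\big/\big(q_1,\dots,q_{n-1},\textstyle\prod y_j^{\lfloor a_j/2\rfloor}\big)\,.
\end{equation}

\begin{lemma}\label{lem:koszul}
The orbit $\cO$ has $p$-torsion in its cohomology if and only if there is torsion in the Koszul homology of $H^*(BK_e,\Z_{(p)})$ with respect to the generators of $H^*(BK,\Z_{(p)})$.
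\end{lemma}
\begin{proof}
Let $\F$ be $\Q$ or $\F_p$. The groups $K$ and $K_e^0$ have classifying spaces with polynomial $\F$-cohomology. So the Eilenberg--Moore spectral sequence
\[
\operatorname{Tor}^{H^*(BK,\F)}(\F,H^*(BK_e^0,\F))\Rightarrow H^*(K/K_e^0,\F)
\]
collapses \cite{Munkholm}. Taking invariants of the $2$-group $K_e/K_e^0$ gives the same statement for $K_e$. The $E_2$-term is the Koszul homology with $\F$-coefficients. Now compare total dimensions over $\Q$ and $\F_p$.
\end{proof}

Put $s_i=\sum_j a_jy_j^i$ and $Q_i=\sum_{|I|=i}\big(\sum_{j\in I}a_j\big)\prod_{j\in I}y_j$.

\begin{lemma}\label{lem:regular}
Take coefficients in $\Q$, or in $\Z_{(p)}$ or $\F_p$ with $p>n$. Then $Q_1,\dots,Q_\ell$ is a regular sequence in $\cR$ and in the full polynomial ring, and the quotients are free of finite rank. The ideal it generates equals $(s_1,\dots,s_\ell)=(q_1,\dots,q_\ell)$, and contains all $s_i$ and $q_i$.
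\end{lemma}
\begin{proof}
We have
\[
\sum_{i\geq1}(-1)^{i-1}s_iu^i=\sum_j\frac{a_jy_ju}{1+y_ju}=\frac{\sum_{i=1}^\ell Q_iu^i}{\prod_j(1+y_ju)}\,.
\]
Together with Newton's identities, this gives the statements about ideals. At a common zero of the $Q_i$ over a field, the middle expression vanishes. So for every nonzero value $y$, the sum of the $a_j$ with $y_j=y$ is zero. A nonempty sum of the $a_j$ lies between $1$ and $n$, hence is invertible. Thus the origin is the only common zero, and the remaining statements follow.
\end{proof}

Outside type $D$ and for $p>n$, the Koszul homology is therefore the tensor product of $\cR/(Q_1,\dots,Q_\ell)$ with an exterior algebra on classes corresponding to $q_{\ell+1},\dots,q_n$. It has no torsion. By Theorem \ref{thm:main}, this proves the second assertion of Theorem \ref{thm:classical}; the prime $2$ divides $|W|$ unless $\g$ is abelian.

Over $\Q$, the same description gives the formula in Corollary \ref{cor:gl}. At $t=1$ that formula is the sum of $2^{n-\ell}$ over all compositions of $n$, which is $3^{n-1}$. For the four orbits of $\mathfrak{sp}_4$ it gives the total rank $1+2+2+4=9$.

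We turn to primes dividing $|W|$. For a partition $a=(a_1,\dots,a_k,1^m)$ of $n$, let $\cO_a$ be the orbit of a regular nilpotent element of the Levi subgroup
\[
L=GL_{a_1}\times\dots\times GL_{a_k}\times GL_1^m\,.
\]
The list attached to $\cO_a$ above is $a$ itself, so $\ell=k+m$.

\begin{proposition}\label{prop:summand}
Suppose that $p>a_1>\dots>a_k>1$ and $m\geq1$. Then $H^*(\cO_a,\Z_{(p)})$ is a direct summand of $H^{\BM}_*(C,\Z_{(p)})$.
\end{proposition}
\begin{proof}
We use coefficients in $R=\Z_{(p)}$. Take $M=GL_{a_1}\times\dots\times GL_{a_k}\times GL_m$, so that $J=U(1)^k\times U(m)$, and take $V=C_2(\fj)$. The index of $W_J=S_m$ in $W_L$ is a power of $2$. The algebra $\fl'$ has only one distinguished orbit, so $W_e=W_L$ and $z$ is $W_L$-invariant. We construct a morphism $\rho$ in the opposite direction to $\sigma_V$.

The prime $p$ does not divide the order of the Weyl group of $\fl'$. Apply Theorem \ref{thm:sheaf} to the adjoint group of $\fl'$, whose compact form is $K_L/S$. It shows that $z$ generates a free direct summand of $H^{\BM}_*(C_2(\fl'))$. So there is a class $\phi\in H_c^{2d'+4\ell}(C_2(\fl))$ with
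\[
\langle\phi,[\fs^2]\times z\rangle=1\,.
\]
This class comes from a relatively compact open set $U\subset C_2(\fl)$. Translating the first entry by an element of $\fs$ acts trivially on $H_c^*$. Using a large generic translation, we may assume that $\operatorname{ad}X$ is invertible on $\g/\fl$ for all $(X,Y)$ in the closure of $U$.

Let $\mathfrak n$ be the $L$-stable complement of $\fl$ in $\g$. For such $X$, the map $\mathfrak n\times\fl\to\g$, $(v,X')\mapsto\operatorname{Ad}(\exp v)X'$, is a local diffeomorphism at $(0,X)$, and the centraliser of $X$ lies in $\fl$. Hence, for a small $S$-stable ball $B\subset\mathfrak n$, conjugation gives an $S$-equivariant open embedding $B\times U\to C$.

Multiply $\phi$ by the Thom class of $B$ and extend by zero. The result is an $S$-equivariant compactly supported class $\psi$ on $C$, of degree $2d+2\ell$. Its restriction to $C^S=C_2(\fl)$ is $\varepsilon\phi$. By Verdier duality, $\psi$ is a morphism $\RG(C,\omega_C)\to R[2d+2\ell]$ in $D_S(\pt)$. By adjunction it gives a morphism in $D_K(\pt)$,
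\[
\rho\co\RG(C,\omega_C)\to\RG(K/S)[2d+2\ell]\,.
\]
On equivariant cohomology, $\rho$ restricts to $S$ and pairs with $\psi$. As $H^*(BS)$ is torsion free, we can compute this rationally by Proposition \ref{prop:loc}(1). The terms of lower degree pair to zero with $\phi$, and we get
\[
\rho\,\sigma_V(f)=\pm\sum_{w\in W_L/W_J}w(f)\qquad\text{for }f\in H^*(BJ)\,.
\]

Finally, the pullback $\RG(K/K_e)\to\RG(K/S)$ has a retraction $\tau$ in $D_K(\pt)$. Indeed, $p$ is odd and $K_e^0$ is a product of classical groups, so some class in $H^*(BS)$ has integral $1$ over $K_e^0/S$. Multiply by this class, integrate along the fibres of $K/S\to K/K_e^0$, and average over the $2$-group $K_e/K_e^0$.

Consider the endomorphism of $\RG(K/K_e)$ given by pullback to $K/J$ followed by $\tau\rho\,\sigma_V$. Classes in $H^*(BK_e)$ restrict to $W_L$-invariant classes in $H^*(BS)$. So this endomorphism acts on $H^*(BK_e)$ by the unit $\pm|W_L/W_J|$. It is an isomorphism by Lemma \ref{lem:detect}, and it factors through a shift of $\RG(C,\omega_C)$.
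\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
It remains to find $p$-torsion for $5\leq p\leq n$. By Proposition \ref{prop:summand} and Lemma \ref{lem:koszul}, it is enough to find torsion in the zeroth Koszul homology of a suitable $\cO_a$. Define $h_i$ by
\[
\sum_i h_iu^i=\prod_{j\leq k}(1+y_ju)^{-a_j}\,.
\]
The relations $q_1,\dots,q_m$ eliminate the elementary symmetric functions of the last $m$ variables. Thus
\begin{equation}\label{eq:quotient}
\cR/(q_1,\dots,q_n)\cong\Z_{(p)}[y_1,\dots,y_k]/(h_{m+1},\dots,h_n)\,.
\end{equation}

Suppose first that $n\not\equiv-1,-2\pmod p$, and take $a=(p-1,1^m)$. Then $h_{m+1}=\pm\binom{n}{p-2}y_1^{m+1}$. The binomial coefficient is nonzero and divisible by $p$, so \eqref{eq:quotient} has torsion in degree $m+1$.

Otherwise $n\geq2p-2$, and we take $a=(p-1,p-2,1^m)$. Here $m\geq1$, and $m\equiv1$ or $2\pmod p$. Over $\Q$, the pair $h_{m+1},h_{m+2}$ is a regular sequence by Lemma \ref{lem:regular}. So the ideal has dimension $3$ in degree $m+2$ and dimension $5$ in degree $m+3$. Modulo $p$ we have
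\[
\sum_ih_iu^i=\frac{1+(y_1+2y_2)u+y_2(2y_1+y_2)u^2+y_1y_2^2u^3}{(1+y_1^pu^p)(1+y_2^pu^p)}\,.
\]
If $m\equiv2$, then $h_{m+2}\equiv0$, and the ideal modulo $p$ has dimension at most $2$ in degree $m+2$. If $m\equiv1$, then $h_{m+3}\equiv0$, and $h_{m+1},h_{m+2}$ have a common factor of degree $m$ modulo $p$. The ideal then has dimension at most $4$ in degree $m+3$. Either way, \eqref{eq:quotient} has torsion in a degree at most $m+3$.

This finishes the proof outside type $D$. In type $D$ we use the first summand of \eqref{eq:typeD}. It agrees with \eqref{eq:quotient} in degrees below both $n$ and $\sum\lceil a_j/2\rceil$. These two numbers are at least $m+2$ in the first case and at least $m+4$ in the second, so the torsion is unaffected.
\end{proof}

\section{The even orthogonal case}

In this section we prove Theorem \ref{thm:explosion}. By Theorem \ref{thm:classical} we may assume that $p>n$. We look for torsion in the second summand of \eqref{eq:typeD}, working over $R=\Z_{(p)}$.

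Fix a partition $a_1\geq\dots\geq a_\ell$ of $n$, and put
\[
A_j=a_1+\dots+a_j\,,\qquad Y_j=y_1\cdots y_j\,,\qquad\delta_j=Y_1\cdots Y_{j-1}\,.
\]
Let $I_j\subset R[y_1,\dots,y_j]$ be the ideal of Lemma \ref{lem:regular} for the list $(a_1,\dots,a_j)$, and let $B_j$ be the quotient. It is a free $R$-module. Its top degree is $\binom j2$, and it has rank one there.

The last member of the regular sequence generating $I_j$ is $A_jY_{j-1}y_j$. So $Y_{j-1}$ is not a zero divisor modulo the earlier members, and multiplication by $Y_{j-1}$ embeds $B_{j-1}=B_j/(y_j)$ into $B_j$. The same holds modulo $p$. By induction, $\delta_j$ generates the top degree of $B_j$. For a polynomial $f$ of degree $\binom j2$, define $\mu_j(f)\in R$ by $f=\mu_j(f)\delta_j$ in $B_j$. Then
\begin{equation}\label{eq:strip}
\mu_j(Y_{j-1}f)=\mu_{j-1}(f)\qquad\text{for }f\in R[y_1,\dots,y_{j-1}]\,.
\end{equation}

We need one further rule. Put $\partial=\sum_i\partial/\partial y_i$ and, for $j\geq3$,
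\[
r_j=\frac{A_{j-1}}{A_{j-2}+a_j}\in R^\times\,.
\]

\begin{lemma}\label{lem:twozeros}
If $f\in R[y_1,\dots,y_j]$ has degree $\binom j2+1$, then
\[
\mu_{j+2}(Y_j^2f)=(1-r_{j+2})\,\mu_j(\partial f)\,.
\]
\end{lemma}
\begin{proof}
Write $s_i$ for the weighted power sums in the first $j$ variables. For degree reasons $f$ lies in $I_j$, so $f=\sum_{i\leq j}f_is_i$. We have $\partial s_1=A_j$ and $\partial s_i=is_{i-1}$ for $i\geq2$. Hence $\partial f\equiv A_jf_1$ modulo $I_j$.

Put $v=y_{j+1}$, $w=y_{j+2}$, $\alpha=a_{j+1}$ and $\beta=a_{j+2}$. The last two generators of $I_{j+2}$ give the following relations in $B_{j+2}$:
\[
Y_jvw=0\,,\qquad Y_j^2\big((A_j+\alpha)v+(A_j+\beta)w\big)=0\,.
\]
So $Y_j^2$ annihilates the ideal $(v,w)^2$. Moreover, $s_i=-\alpha v^i-\beta w^i$ in $B_{j+2}$, so $Y_j^2$ annihilates $(v,w)I_j$. Therefore
\[
Y_j^2f=-Y_j^2(\alpha v+\beta w)\frac{\partial f}{A_j}=\frac{\beta-\alpha}{A_j+\beta}\,Y_j^2v\,\partial f=(1-r_{j+2})\,Y_{j+1}Y_j\,\partial f\,.
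\]
Now apply \eqref{eq:strip} twice.
\end{proof}

Define the continuants $\kappa_j\in R$ by
\begin{equation}\label{eq:continuant}
\kappa_1=1\,,\qquad\kappa_2=2\,,\qquad\kappa_j=2\kappa_{j-1}-r_j\kappa_{j-2}\,.
\end{equation}

\begin{lemma}\label{lem:continuant}
For $2\leq i<j$ we have $\mu_j(y_1\delta_j/y_i)=(1-r_{i+1})\kappa_{i-1}$. Moreover, every $\kappa_j$ is a positive rational number.
\end{lemma}
\begin{proof}
Put $\kappa'_j=\mu_j(\partial(y_1\delta_j))$. We have
\[
y_1\delta_j/y_i=(y_1\delta_{i-1})\,Y_{i-1}^2\,Y_{i+1}\cdots Y_{j-1}\,.
\]
So \eqref{eq:strip} and Lemma \ref{lem:twozeros} give the stated formula with $\kappa'$ in place of $\kappa$. Differentiating the monomial $y_1\delta_j$, we obtain
\[
\kappa'_j=j+\sum_{i=2}^{j-1}(j-i)(1-r_{i+1})\kappa'_{i-1}\,.
\]
Thus $\kappa_1'=1$, $\kappa_2'=2$ and $\kappa'_j-2\kappa'_{j-1}+\kappa'_{j-2}=(1-r_j)\kappa'_{j-2}$. This shows that $\kappa'=\kappa$.

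For positivity we show by induction that $\kappa_j/\kappa_{j-1}\geq A_j/A_{j-1}$. This is clear for $j=2$. Since $r_j\geq1$, we have $r_jA_{j-2}=A_{j-1}-r_ja_j\leq A_{j-1}-a_j$. Hence
\[
\frac{\kappa_j}{\kappa_{j-1}}\geq2-\frac{r_jA_{j-2}}{A_{j-1}}\geq\frac{A_j}{A_{j-1}}\,.\qedhere
\]
\end{proof}

We now choose the partition. Let $k,m\geq2$, and put
\[
b_1=m+k\,,\qquad b_j=m+k-j\quad(1<j<k)\,,\qquad b_k=m-1\,.
\]
For any $\epsilon_1,\dots,\epsilon_k\in\{0,1\}$, let $a_j=2b_j+\epsilon_j$. Then $a=(a_1,\dots,a_k,1^m)$ is a partition of
\begin{equation}\label{eq:n}
n=(2k+1)m+k(k-1)+\sum_j\epsilon_j\,.
\end{equation}

\begin{proposition}\label{prop:criterion}
If $p>n$ and $\kappa_{k-1}\equiv0\pmod p$, then $p$ is a torsion prime of $C_2(\mathfrak{so}_{2n})$.
\end{proposition}
\begin{proof}
As $\ell=k+m<n$, Lemma \ref{lem:regular} identifies the second summand of \eqref{eq:typeD} with $\cR/(Q_1,\dots,Q_\ell,y^b)$, where $y^b=\prod_{j\leq k}y_j^{b_j}$. The full polynomial ring is free over $\cR$. It has a basis of monomials in the last $m$ variables, in which
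\[
\theta=y_{k+1}^{m-1}y_{k+2}^{m-2}\cdots y_{\ell-1}
\]
is the only element of maximal degree. So multiplication by $\theta$ identifies the top degree of $\cR/(Q_1,\dots,Q_\ell)$ with that of $B_\ell$.

By the choice of the $b_j$ we have $y^b\theta=y_1\delta_\ell/y_k$. Lemma \ref{lem:continuant} now shows that one graded piece of our summand is $R/(1-r_{k+1})\kappa_{k-1}R$. Here
\[
1-r_{k+1}=\frac{1-a_k}{A_{k-1}+1}
\]
is a unit, while $\kappa_{k-1}$ is nonzero and divisible by $p$. So this piece is a nonzero torsion module. Conclude by Lemma \ref{lem:koszul} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:59}
For $k=4$, $m=2$ and $a=(13,8,7,2,1,1)$, we have $n=32$ and $\kappa_3=4-\frac{21}{20}=\frac{59}{20}$. So $59$ is a torsion prime of $C_2(\mathfrak{so}_{64})$.
\end{remark}

It remains to choose the $\epsilon_j$. The recursion \eqref{eq:continuant} says that the column vector $(\kappa_j,\kappa_{j-1})$ is obtained from the previous one by the matrix $\left(\begin{smallmatrix}2&-r_j\\1&0\end{smallmatrix}\right)$, which is invertible modulo $p$.

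A \emph{window} consists of four consecutive indices $j+1,\dots,j+4$, where $2\leq j\leq k-5$ and $\epsilon_j=0$. Its \emph{state} is $(x,y)=(A_j,a_j)$. On a window we allow three choices for the $\epsilon$'s:
\[
(1,0,0,0)\,,\qquad(0,1,0,0)\,,\qquad(0,0,1,0)\,.
\]
In all three cases $(A_{j+4},a_{j+4})=(x+4y-19,\,y-8)$. So the choice has no effect on the $r_i$ outside the window. Let $T_1,T_2,T_3$ be the products of the four matrices for the three choices. Their entries are rational functions of the state. Put
\[
g=T_2^{-1}T_1\,,\qquad h=T_2^{-1}T_3\,.
\]

\begin{lemma}\label{lem:generate}
There is a nonzero polynomial $\Phi\in\Z[x,y]$, independent of all choices, with the following property. If $p>n$ and the state of a window satisfies $\Phi(x,y)\not\equiv0\pmod p$, then $g^2$ and $h^2$ generate $PSL_2(\F_p)$.
\end{lemma}
\begin{proof}
By Dickson's theorem \cite[II.8.27]{Huppert}, a proper subgroup of $PSL_2(\F_p)$ fixes a point of $\mathbb P^1(\F_p)$, or normalises a torus, or is isomorphic to $A_4$, $S_4$ or $A_5$. In each case the $60$-th powers of its elements have a common eigenvector over $\overline\F_p$. Two $2\times2$ matrices have a common eigenvector exactly when their additive commutator is singular. So we let $\Phi$ be the rational function
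\[
\det(g^{120}h^{120}-h^{120}g^{120})
\]
with its denominator cleared. This denominator is a product of numerators and denominators of the $r_i$, which are prime to $p$.

To see that $\Phi\neq0$, evaluate formally at $(x,y)=(3,4)$. The four values of $r_i$ for the three choices are
\[
(\tfrac32,2,\tfrac32,2)\,,\qquad(3,\tfrac54,2,2)\,,\qquad(3,\tfrac53,\tfrac54,4)\,.
\]
These give
\[
T_1=\begin{pmatrix}-2&-\frac32\\[2pt]1&-\frac{15}4\end{pmatrix},\qquad
T_2=\begin{pmatrix}-\frac52&0\\[2pt]\frac32&-6\end{pmatrix},\qquad
T_3=\begin{pmatrix}-5&\frac{15}2\\[2pt]\frac{13}6&-\frac{33}4\end{pmatrix},
\]
and hence
\[
g=\frac1{120}\begin{pmatrix}96&72\\4&93\end{pmatrix},\qquad
h=\frac1{72}\begin{pmatrix}144&-216\\10&45\end{pmatrix}.
\]
Both matrices have distinct positive eigenvalues, so their powers have the same eigenlines as they do. These eigenlines are given by the roots of $4u^2-3u-72$ and $10u^2-99u+216$. Both quadratics have the nonsquare discriminant $1161$, and they are not proportional. So they have no common root.
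\end{proof}

We use the following theorem of Helfgott \cite{Helfgott}: there is an absolute constant $c_0$ such that the Cayley graph of $SL_2(\F_p)$, for any generating set, has diameter $O((\log p)^{c_0})$.

\begin{proof}[Proof of Theorem \ref{thm:explosion}]
Let $n$ be large and $n<p\leq\exp(n^c)$, where $0<c<1/(2c_0+2)$.

We first choose $k$ and $m$. The function $F(k)=(n-k(k-1))/(2k+1)$ satisfies
\[
F(k)-F(k+1)=\frac12+\frac{4n-3}{2(2k+1)(2k+3)}\,.
\]
For $0.85\sqrt n\leq k\leq0.9\sqrt n$ this difference lies between $1.1$ and $1.2$. So for some $k$ in this range the fractional part of $F(k)$ lies in $[0.1,0.3]$. Put $m=\lfloor F(k)\rfloor$, which is at least $2$. Then \eqref{eq:n} holds precisely when $\sum\epsilon_j$ equals a certain integer $E\in[0.2k,\,0.6k+1]$.

Put $j_0=\lfloor0.45k\rfloor$ and $\epsilon_{j_0}=0$. Place $N=\lfloor k/40\rfloor$ consecutive windows directly after $j_0$. They contribute $N$ to $\sum\epsilon_j$, and the remaining $E-N$ ones must be placed before or after them. There are at least $0.45k-2$ free indices on each side. So the number of ones placed before the windows can be any integer in an interval of length at least $k/10$. Hence $\beta=A_{j_0}$ can be any integer in such an interval, while $\alpha=a_{j_0}$ is fixed.

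The states of the windows are
\[
(x,y)=\big(\beta+(4\alpha-19)s-16s(s-1),\ \alpha-8s\big)\,,\qquad0\leq s<N\,.
\]
The map $(\beta,s)\mapsto(x,y)$ is a polynomial automorphism of the plane over $\F_p$. For large $n$, the polynomial $\Phi$ is nonzero modulo $p$. So its pullback is a nonzero polynomial in $(\beta,s)$, of degree at most $D=2\deg\Phi$. We can therefore choose $\beta$ so that this pullback vanishes modulo $p$ for at most $D$ of the windows. Call the other windows \emph{good}, and fix all the $\epsilon_j$ outside the windows accordingly.

Let $\Omega\subset\mathbb P^1(\F_p)$ be the set of points $[\kappa_j:\kappa_{j-1}]$ that can be reached at the start of a given window, by making choices in the earlier windows. It is nonempty. After the window it is replaced by $T_1\Omega\cup T_2\Omega\cup T_3\Omega$, which has the same size as $\Omega\cup g\Omega\cup h\Omega$.

Suppose that the window is good. By Lemma \ref{lem:generate} and Helfgott's theorem, every element of $PSL_2(\F_p)$ is a word in $g^{\pm1},h^{\pm1}$ of length at most $\Delta=O((\log p)^{c_0})$. Averaging over this transitive group, we find an element $\gamma$ with
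\[
|\gamma\Omega\setminus\Omega|\geq\frac{|\Omega|\,|\Omega^c|}{p+1}\geq\frac12\min(|\Omega|,|\Omega^c|)\,,
\]
where $\Omega^c$ is the complement of $\Omega$. The left hand side is at most $\Delta$ times the larger of $|g\Omega\setminus\Omega|$ and $|h\Omega\setminus\Omega|$. So a good window increases $|\Omega|$ by at least $\min(|\Omega|,|\Omega^c|)/(2\Delta)$. No window decreases $|\Omega|$.

It follows that $\Omega=\mathbb P^1(\F_p)$ after $O(\Delta\log p)$ good windows. This number is $O(n^{c(c_0+1)})=o(\sqrt n)$, whereas there are at least $N-D\geq\sqrt n/50$ good windows. The indices between the last window and $k-1$ contribute a fixed invertible matrix. Hence some choice in the windows gives $\kappa_{k-1}\equiv0\pmod p$, and Proposition \ref{prop:criterion} completes the proof.
\end{proof}

Several cases are not settled by these results. We have not decided when $2$ and $3$ are torsion primes in the classical types, nor which divisors of $|W|$ occur in the exceptional types, and we have no exact list in type $D$. For tuples of length three or more, the equations in a parabolic subalgebra no longer have the expected number, and a different construction would be needed.

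\end{document}
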